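\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title{Hypersurfaces Cremona equivalent to hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Co}{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Bir}{Bir}

\newcommand{\A}{\mathbb{A}}
\newcommand{\G}{\mathbb{G}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\rat}{\dashrightarrow}

\begin{document}

\begin{abstract}
Let $X\subset\P^n$ be a rational hypersurface over an algebraically closed
field. We show that $X$ is Cremona equivalent to a hyperplane if and only if
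the pair $(\P^n,X)$ is birationally ruled. Equivalently, some Cremona
transformation contracts $X$, or some one-parameter algebraic group of Cremona
transformations preserves $X$. For reducible hypersurfaces with rational
components, ruledness and contractibility characterize those that are
equivalent to a union of hyperplanes of a pencil.
\end{abstract}

\maketitle

\section*{Introduction}

When can a Cremona transformation turn a rational variety $X\subset\P^n$ into
a linear space? Mella and Polastri proved that this is always possible in
codimension at least two, and that it may be impossible for hypersurfaces,
\cite{MP1}. What remains is to recognize the hypersurfaces that are
{\sl Cremona equivalent} to a hyperplane, see Definition \ref{def:equiv}.

For plane curves the answer goes back to Coolidge, \cite{Co}, \cite{KM}: an
irreducible curve is equivalent to a line exactly when the pair it forms with
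the plane has negative Kodaira dimension. For surfaces in $\P^3$ there is a
criterion involving a threshold computed on all good birational models of the
pair, \cite[Theorem 4.15]{MP2}, and the Kodaira dimension alone is not enough,
\cite{Me3}. In higher dimension the known results concern special classes,
such as cones over rational varieties, \cite{Me1}, and the classical examples
of \cite{CCMRZ}. For reducible curves the traditional question is whether they
can be contracted to points, see \cite{CC}.

We give a characterization valid in every dimension and characteristic, for
any number of components. A {\sl ruling} of $\P^n$ is a birational map
$\P^n\rat B\times\P^1$. The pair $(\P^n,X)$ is {\sl ruled} if the fibres of
some ruling meet $X$ in at most one moving point, see Definition
\ref{def:ruled}. The hypersurface $X$ is {\sl contractible} if there is a
Cremona transformation that contracts all its components.

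\begin{Th}\label{th:main}
Let $k$ be an algebraically closed field, $n\geq2$, and $X\subset\P^n$ a
reduced hypersurface with rational irreducible components. The following are
equivalent:
\begin{itemize}
\item[a)] $X$ is Cremona equivalent to a union of hyperplanes of a pencil;
\item[b)] $X$ is contractible;
\item[c)] the pair $(\P^n,X)$ is ruled;
\item[d)] some nontrivial rational action of $\G_a$ on $\P^n$ preserves every
component of $X$.
\end{itemize}
If $X$ is irreducible, $\G_a$ may be replaced by $\G_m$ in d).
\end{Th}

The base $B$ of the ruling is not assumed to be rational, and neither are the
varieties onto which $X$ is contracted. They need not be, because $\P^1$
cannot be cancelled in birational geometry, \cite{BCSS}. Theorem
\ref{th:main} says that this is no obstruction to straightening $X$. Without
any rationality assumption we have the following.

\begin{Th}\label{th:cone}
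An irreducible hypersurface of $\P^n$ is contractible if and only if it is
Cremona equivalent to a cone, if and only if it does not dominate the base of
some ruling.
\end{Th}

In the proofs we regard the components of $X$ as valuations and vary the
coordinates. De Jonqui\`eres transformations lower the discrepancies until a
component is the blow up of a subvariety $Z$ of codimension two. If the
component is rational, so is $Z\times\A^2$. The theorem of Mella and Polastri
then identifies a Zariski neighbourhood of the generic point of $Z$ in $\P^n$
with one in $Z\times\A^2$. This puts us in a plane over the field $k(Z)$,
where the component can be straightened and separated from the others.

Contracting a divisor to codimension two in order to apply \cite{MP1} is
Mella's idea, \cite{Me1}. Products with $\A^2$ play a related role in
Banecki's work on uniform rationality, \cite{Ba}.

Theorem \ref{th:main} can often be applied with no knowledge of the
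singularities of $X$.

\begin{Co}\label{co:list}
An irreducible rational hypersurface $X\subset\P^n$ is Cremona equivalent to a
hyperplane in each of the following cases:
\begin{itemize}
\item[i)] infinitely many projectivities preserve $X$, for instance $X$ is a
cone or has a weighted homogeneous affine equation;
\item[ii)] $\P^n\setminus X$ has a nonempty open subset of the form
$U\times\A^1$;
\item[iii)] $X$ is a component of a fibre of a map $\P^n\rat\P^1$ whose
generic fibre is rational over $k(\P^1)$;
\item[iv)] there is an isomorphism, not induced by a projectivity, from
$\P^n\setminus X$ onto the complement of a hypersurface of $\P^n$.
\end{itemize}
In particular, irreducible rational hypersurfaces with isomorphic complements
are Cremona equivalent.
\end{Co}

The method also settles the case of conic bundles without a section, left open
in \cite{Me1}, see section \ref{sec:conic}. Our criterion is geometric, and we
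do not obtain a numerical test like that of Coolidge. For irrational
hypersurfaces the classification is incomplete from dimension $n=5$ on. This
is explained in section \ref{sec:irrational}.

\section{Notations and preliminaries}

The field $k$ is algebraically closed, $n\geq2$ and $K=k(\P^n)$. A
{\sl divisor} of a function field is the valuation attached to a prime divisor
on some normal model. By a theorem of Zariski, the divisors of $K$ are the
normalized discrete valuations $v$, trivial on $k$, whose residue field
$\kappa(v)$ has transcendence degree $n-1$. The valuation ring $\O_v$ is a
localization of a smooth $k$-algebra.

\begin{definition}
A {\sl chart} is an $n$-tuple $x=(x_1,\ldots,x_n)$ with $K=k(x)$. It
identifies $K$ with the function field of $\A^n\subset\P^n$, so every divisor
$v$ has a centre in $\P^n$. We write $\O_{x,v}\subset K$ for the local ring at
the generic point of the centre. The divisor $v$ is {\sl exceptional} in $x$
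if its centre has codimension at least two. Otherwise $\O_{x,v}=\O_v$ and we
say that $v$ {\sl is a hypersurface} in $x$. Two charts $x$, $y$ {\sl agree}
at $v$ if $\O_{x,v}=\O_{y,v}$.
\end{definition}

When finitely many divisors are under consideration we assume, after a
projectivity, that their centres meet $\A^n$. The discrepancy $a_x(v)$ is then
the order along $v$ of $dx_1\wedge\cdots\wedge dx_n$. It is a nonnegative
integer, and it is the same for charts that agree at $v$. For an irreducible
$Z\subset\A^n$ of codimension at least two, $\ord_Z$ is the divisor obtained
by blowing up the generic point of $Z$.

\begin{definition}\label{def:equiv}
Let $X\subset\P^n$ be a reduced hypersurface and $v_1,\ldots,v_m$ the divisors
given by its components. Then $X$ is {\sl Cremona equivalent} to a reduced
hypersurface $X'$ if in some chart the $v_i$ are the components of $X'$. It is
{\sl contractible} if in some chart all the $v_i$ are exceptional.
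\end{definition}

\begin{definition}\label{def:ruled}
A {\sl ruling} is a field $k\subset L\subset K$ with $K=L(t)$ and $t$
transcendental over $L$. A divisor is {\sl vertical} if it is nontrivial on
$L$. The other divisors are the closed points of $\P^1_L$, and the
$L$-rational ones are called {\sl sections}. The pair $(\P^n,X)$ is
{\sl ruled} if, for some ruling, at most one component of $X$ is a section and
all the others are vertical.
\end{definition}

We need the theorem of \cite{MP1}, extended to reduced varieties in
\cite{Me2}, in a form that keeps track of local rings. We include a proof,
based on the exchange of coordinates introduced in \cite{MP1}.

\begin{lemma}\label{le:MP}
Let $Z,Z'\subset\A^n$ be reduced and of pure codimension two. Every birational
map $Z\rat Z'$ is induced by a Cremona transformation which is a local
isomorphism at the generic points of $Z$.
\end{lemma}

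\begin{proof}
Let $F=\prod F_i$ be the product of the function fields of the components of
$Z$. Call a tuple of elements of $F$ {\sl generating} if it maps $Z$
birationally onto its image. This means that it generates each $F_i$, and that
for $i\neq j$ no $k$-isomorphism $F_i\to F_j$ takes its $i$-th component to
its $j$-th component. We allow two moves on generating $n$-tuples:
\begin{itemize}
\item[-] an invertible linear change;
\item[-] if $n-1$ entries already form a generating tuple, the replacement of
the remaining entry by any element of $F$.
\end{itemize}
The second move is induced by $x_l\mapsto x_l+p/q$, where $p$ and $q$ are
polynomials in the other variables and $q$ vanishes on no component of the
image of $Z$. Both moves are therefore local isomorphisms at the generic
points. It is enough to show that they connect any two generating $n$-tuples.

Put $r=n-2$. Call $s\in F^r$ {\sl separating} if $ds_1,\ldots,ds_r$ is a basis
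of each $\Omega_{F_i/k}$. Then $F_i$ is finite and separable over $k(s)$. The
elements $u\in F$ such that $(s,u)$ is not generating form a finite union of
proper $k$-subspaces of $F$. These are defined either by $u_i\in M$, for a
field $k(s)\subset M\subsetneq F_i$, or by $u_j=\sigma(u_i)$, for an
isomorphism $\sigma:F_i\to F_j$ compatible with $s$, with $i\neq j$.

After a general linear change, the first $r$ entries of a generating $n$-tuple
form a separating tuple $s$. None of the above subspaces contains both the
remaining entries. Hence the moves lead to $(s,u,0)$, with $(s,u)$ generating.
The choice of $u$ is immaterial, as shown by
$$(s,u,0)\to(s,u,u')\to(s,0,u')\to(s,u',0).$$
Let $(s_1,\tilde s)$ and $(s_1',\tilde s)$ be separating tuples that differ in
one entry. As $k$ is infinite, some $u$ works for both, and we have
$$(s_1,\tilde s,u,0)\to(s_1,\tilde s,u,s'_1)\to(0,\tilde s,u,s'_1)
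\to(s'_1,\tilde s,u,0).$$
Finally let $s$ and $s'$ be any two separating tuples. Choose $s''$ with
general entries in the $k$-span of the entries of $s$ and $s'$. Each tuple
$(s''_1,\ldots,s''_j,s_{j+1},\ldots,s_r)$ is separating, since this is an open
condition on $s''$ that holds for $s''=s$. The same is true for $s'$. So we
can go from $s$ to $s'$, through $s''$, changing one entry at a time.
\end{proof}

The next lemma lets us work on the divisors with a given centre without
disturbing the others. The shears in its proof are those of Gromov and
Winkelmann, \cite{Wi}.

\begin{lemma}\label{le:indep}
Fix a chart $x$ and an irreducible $Z\subset\A^n$ of codimension at least two.
Let $S$ be a finite set of divisors with centre $Z$, and $T$ a finite set of
divisors whose centres meet $\A^n\setminus Z$. For every chart $y$ there is a
$k$-automorphism $g$ of $K$ such that:
\begin{itemize}
\item[-] $g$ fixes every divisor in $S$;
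\item[-] the charts $g(y)$ and $x$ agree at every divisor in $T$.
\end{itemize}
\end{lemma}

Thus the divisors in $S$ have the same description in $g(y)$ as in $y$.

\begin{proof}
For each $w\in T$ choose a closed point $z_w\in\A^n\setminus Z$ on its centre.
Let $e_1,\ldots,e_n$ be a general basis of $k^n$. The lines through the $z_w$
with direction $e_i$ miss the closure of $Z$ in $\P^n$. So there is a
polynomial $f_i$, constant in the direction $e_i$, that vanishes on $Z$ and at
no $z_w$. For $N\geq1$ and $\lambda\in k^n$ let $\gamma_\lambda$ be the
composition of the automorphisms
$$z\mapsto z+\lambda_if_i(z)^Ne_i,\qquad i=1,\ldots,n,$$
of $\A^n$. The map $\lambda\mapsto\gamma_\lambda(z_w)$ has invertible
differential at $0$, hence it is dominant. For general $\lambda$ all the
points $\gamma_\lambda(z_w)$ lie in an open set on which $y$ is an open
embedding. Then $g=\gamma_\lambda^*$ has the second property.

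Let $I\subset k[x]$ be the ideal of $Z$. We have $g(p)-p\in I^N$ for all
$p\in k[x]$. For $v\in S$, the ring $\O_v$ is a localization of an algebra
generated by finitely many fractions $p/q$, with $p,q\in k[x]$. Since $v$ is
positive on $I$, for $N\gg0$ all these fractions satisfy $v(g(p/q)-p/q)>0$.
Thus $g$ maps that algebra into $\O_v$ and preserves residues. It follows that
$g(\O_v)\subset\O_v$. Equality holds because both are discrete valuation rings
of $K$.
\end{proof}

\section{Contractible hypersurfaces}

Our basic step is a valuative form of the argument showing that blow ups of
uniformly rational varieties are uniformly rational, \cite{BB}.

\begin{lemma}\label{le:step}
Let $S$ be a finite set of divisors having, in a chart $x$, the same centre
$Z$ of codimension at least two. There is a chart $y$ such that, for every
$v\in S$:
\begin{itemize}
\item[-] $a_y(v)<a_x(v)$;
\item[-] if $v$ is a hypersurface in $y$, then this hypersurface is a cone,
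$Z$ has codimension two and $v=\ord_Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(A,\m)$ be the local ring of $Z$ and $F=A/\m$. For $v\in S$ let
$\mu_v>0$ be the minimum of $v$ on $\m$. The elements of $\m$ with value
greater than $\mu_v$ form an ideal containing $\m^2$. They define a proper
$F$-subspace $N_v$ of $N=\m/\m^2$.

Differentiation in the direction $e\in k^n$ gives an $F$-linear form
$\partial_e:N\to F$. Since $k$ is perfect, $N$ injects into
$\Omega_{A/k}\otimes F$. So a given nonzero vector of $N$ is not killed by a
general $\partial_e$. As $\dim N\geq2$, an inclusion
$\ker\partial_e\subset N_v$ would force $N_v=\ker\partial_e\neq0$. Therefore,
for general $e$,
\begin{equation}\label{eq:ker}
\ker\partial_e\not\subset N_v\qquad\text{for all }v\in S.
\end{equation}
Moreover the projection $\pi:\A^n\to\A^{n-1}$ in a general direction $e$ is
finite and birational on $Z$. Indeed a general line through a smooth point of
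$Z$ is not tangent to $Z$ and has no other point on the closure of $Z$ in
$\P^n$.

Choose linear coordinates $x=(x',x_n)$ with $\pi(x)=x'$. Let
$\p\subset k[x']$ be the ideal of $\pi(Z)$ and $A'=k[x']_\p$. The residue
field of $A'$ is $F$, so there is $\alpha\in A'$ with $t=x_n-\alpha\in\m$.
Then $A$ is the localization of $A'[t]$ at the ideal $(\p,t)$. Hence $N$ is
spanned by $\p$ and $t$, and $\ker\partial_e$ is spanned by $\p$. By
\eqref{eq:ker}, and since $k$ is infinite, there is $f\in\p$ with
$v(f)=\mu_v$ for all $v\in S$. Put
$$y=(x',t/f).$$
For $v\in S$ we have $v(t)\geq\mu_v$, so $v$ is nonnegative on $k[y]$ and
$$a_y(v)=a_x(v)-\mu_v.$$

The new centre of $v$ lies in the cone $\pi(Z)\times\A^1$. If it is a
hypersurface, it equals this cone and $Z$ has codimension two. In this case
$A'$ is a discrete valuation ring, and $f$ is a uniformizer because
$f\notin\m^2$. So $A'[t/f]$ is an affine piece of the blow up of $(f,t)$, with
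exceptional divisor $f=0$. This gives $v=\ord_Z$.
\end{proof}

\begin{proposition}\label{pr:hyp}
\begin{itemize}
\item[i)] Any finitely many divisors of $K$ are hypersurfaces in a common
chart.
\item[ii)] Let $v$ be exceptional in some chart. Then there is a chart in
which $v=\ord_Z$, with $Z$ of codimension two, and there is a chart in which
$v$ is a cone.
\end{itemize}
\end{proposition}

\begin{proof}
i) Take a chart minimizing the sum of the discrepancies of the given divisors.
Suppose that one of them is exceptional, and let $Z$ be a centre of minimal
dimension. Let $S$ consist of the divisors with centre $Z$ and $T$ of the
others. No centre of a member of $T$ lies in $Z$. Lemmas \ref{le:step} and
\ref{le:indep} lower the discrepancies on $S$ and preserve those on $T$, a
contradiction.

ii) Apply Lemma \ref{le:step} to $S=\{v\}$ as long as $v$ is exceptional. The
discrepancy drops each time, so the process stops. The last two charts are the
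required ones.
\end{proof}

\begin{proposition}\label{pr:vertical}
Let $v_1,\ldots,v_m$ be vertical for the same ruling $K=L(t)$. Then they are
exceptional in a common chart.
\end{proposition}

\begin{proof}
The restriction of $v_i$ to $L$ is a nontrivial discrete valuation. By
Abhyankar's inequality its residue field has transcendence degree $n-2$. So it
is a multiple of the valuation of a prime divisor $D_i$ on a normal model
$B_i$ of $L$. By the approximation theorem there is $h\in L^*$ with $v_i(h)>0$
for all $i$. Replacing $t$ by $h^Nt$ we may assume that $v_i(t)>0$ for all
$i$. The centre of $v_i$ on $B_i\times\A^1$ is then $D_i\times\{0\}$.

By Proposition \ref{pr:hyp} there is a chart in which all the divisors
$D_i\times\A^1$ are hypersurfaces. The corresponding map
$B_i\times\A^1\rat\P^n$ is an open embedding on an open set meeting
$D_i\times\A^1$. This open set meets $D_i\times\{c\}$ for all but finitely
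many $c\in k$. After composing with a general translation $t\mapsto t+c$, the
map is a local isomorphism at the generic point of $D_i\times\{0\}$, for every
$i$. In the resulting chart each $v_i$ has a centre of codimension two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cone}]
A contractible irreducible hypersurface is equivalent to a cone by Proposition
\ref{pr:hyp}. A cone is vertical for the projection from a point of its
vertex. A vertical hypersurface is contractible by Proposition
\ref{pr:vertical}.
\end{proof}

\section{The proof}

Rationality enters through the following birational version of a tubular
neighbourhood.

\begin{lemma}\label{le:tube}
Let $Z\subset\A^n$ be irreducible of codimension two, and assume that
$Z\times\A^2$ is rational. Then
$$\O_{\A^n,Z}\cong k(Z)[u,w]_{(u,w)}.$$
In particular there is a ruling for which $\ord_Z$ is a section and every
other divisor with centre $Z$ is vertical.
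\end{lemma}

\begin{proof}
Some dense open $U\subset Z\times\A^2$ is isomorphic to an open subset of
$\A^n$. After a translation of $\A^2$ we may assume that $U$ meets
$Z\times\{0\}$. We get a subvariety $Z'\subset\A^n$, birational to $Z$, whose
local ring is isomorphic to $k(Z)[u,w]_{(u,w)}$. By Lemma \ref{le:MP} the
local rings of $Z$ and $Z'$ in $\A^n$ are isomorphic.

Write accordingly $K=k(Z)(u,w)$ and put $L=k(Z)(w/u)$. Then $K=L(u)$, and
$\ord_Z$ is the section $u=0$. A divisor $v$ with centre $Z$ has $v(u)>0$. If
it is trivial on $L$, it is this section.
\end{proof}

Next we separate a rational section from finitely many vertical divisors, and
contract them all.

\begin{lemma}\label{le:separate}
Let $K=L(t)$ be a ruling with $L$ rational over $k$. Let $v_0$ be a section
and let $v_1,\ldots,v_m$ be vertical. There is a chart in which
$v_0=\ord_\Lambda$, for a linear space $\Lambda$ of codimension two, and
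$v_1,\ldots,v_m$ are exceptional with centres different from $\Lambda$.
\end{lemma}

\begin{proof}
We may assume that $v_0$ is the section $t=0$. Write
$L=k(y_1,\ldots,y_{n-1})$ with $v_i(y_j)\geq0$ for all $i,j$. Choose
$h\in L^*$ with $v_i(h)>0$ for all $i\geq1$, and put
$$s=\frac{t}{t+h^N},\qquad N\gg0.$$
Then $K=L(s)$, the divisor $v_0$ is the section $s=0$, and $v_i(s-1)>0$ for
$i\geq1$. In the chart $(y_1,\ldots,y_{n-1},s)$ the centre of $v_i$, for
$i\geq1$, lies in the hyperplane $s=1$. It is a proper subvariety of this
hyperplane because $v_i$ is vertical. The chart
$$(sy_1,y_2,\ldots,y_{n-1},s)$$
agrees with the previous one at $v_1,\ldots,v_m$. In it $v_0=\ord_\Lambda$,
where $\Lambda$ is the zero locus of the first and the last coordinate.
\end{proof}

\begin{proposition}\label{pr:pencil}
Let $v_1,\ldots,v_m$ be distinct divisors with rational residue fields,
exceptional in a common chart. Let $c_1,\ldots,c_m\in k$ be distinct. Then
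there is a chart $x$ in which $v_i$ is the hyperplane $x_1=c_i$, for every
$i$.
\end{proposition}

\begin{proof}
Say that $v_i$ is {\sl isolated} in a chart $x$ if $v_i=\ord_{Z_i}$, with
$Z_i$ rational of codimension two, and no other $v_j$ has centre $Z_i$. A
divisor has centre $Z_i$ exactly when it dominates $\O_{x,v_i}$. So $v_i$
remains isolated in every chart that agrees with $x$ at $v_i$.

Among the charts in which all the $v_i$ are exceptional, consider those with
the largest number of isolated divisors. Among these choose one, $x$,
minimizing $\sum a_x(v_i)$. We claim that all the $v_i$ are isolated in $x$.

Suppose not, and let $Z$ have minimal dimension among the centres of those
that are not isolated. Let $S$ be the set of the $v_i$ with centre $Z$, and
$T$ the set of the others. No member of $S$ is isolated. The centre of a
member of $T$ is different from $Z$ and has dimension at least $\dim Z$, so it
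is not contained in $Z$. Hence Lemma \ref{le:indep} applies. There are two
cases.

Assume first that $Z$ has codimension at least three, or that
$\ord_Z\notin S$. Lemmas \ref{le:step} and \ref{le:indep} give a chart that
agrees with $x$ on $T$, and in which the members of $S$ are exceptional with
smaller discrepancies. No isolated divisor is lost. This contradicts the
choice of $x$.

Assume now that $Z$ has codimension two and that, say, $v_1=\ord_Z$. The field
$\kappa(v_1)=k(Z\times\P^1)$ is rational, so $Z\times\A^2$ is rational. By
Lemma \ref{le:tube} there is a ruling $L$ for which $v_1$ is a section and the
other members of $S$ are vertical. The field $L\cong\kappa(v_1)$ is rational.
Lemmas \ref{le:separate} and \ref{le:indep} then give a chart $y$ such that:
\begin{itemize}
\item[-] $v_1=\ord_\Lambda$, with $\Lambda$ linear of codimension two;
\item[-] the other members of $S$ are exceptional, with centres different from
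$\Lambda$;
\item[-] $y$ agrees with $x$ on $T$.
\end{itemize}
No $w\in T$ has centre $\Lambda$ in $y$. Otherwise $v_1$ would dominate
$\O_{y,w}=\O_{x,w}$, and $w$ would have centre $Z$ in $x$. Thus $v_1$ has
become isolated and no isolated divisor is lost. This is again a
contradiction, and the claim is proved.

We now have $v_i=\ord_{Z_i}$, for distinct rational varieties $Z_i$ of
codimension two. By Lemma \ref{le:MP}, applied to their union, we may assume
that $Z_i=(x_1-c_i=x_n=0)$. The required chart is
$$\Big(x_1,\ldots,x_{n-1},\frac{x_n}{(x_1-c_1)\cdots(x_1-c_m)}\Big).$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
b)$\Rightarrow$a) is Proposition \ref{pr:pencil}.

a)$\Rightarrow$d). In a suitable chart the components of $X$ are hyperplanes
$x_1=c_i$. They are preserved by translating $x_n$, and also by rescaling
$x_n$.

d)$\Rightarrow$c). Let $G$ be $\G_a$ or $\G_m$, and let $L=K^G$. We use
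Rosenlicht's theorems on rational quotients and on cross sections for
connected solvable groups, \cite[Theorems 2, 10]{Ro}. They show that $K$ is
the function field of a homogeneous space of $G_L$ with an $L$-point. The
action is nontrivial, so this space is the quotient of $G_L$ by a finite
subgroup scheme. It is therefore $\P^1_L\setminus\{\infty\}$ for $\G_a$, and
$\P^1_L\setminus\{0,\infty\}$ for $\G_m$. In particular $L$ is a ruling. Every
geometric point of the homogeneous space has an infinite $G(k)$-orbit. Hence
an invariant divisor that is not vertical is the section $\infty$ for $\G_a$,
and one of the sections $0,\infty$ for $\G_m$. So the pair is ruled if
$G=\G_a$, and also if $G=\G_m$ and $X$ is irreducible.

c)$\Rightarrow$b). If all the components are vertical, apply Proposition
\ref{pr:vertical}. If one is a section, then $L$ is its function field. So $L$
is rational and Lemma \ref{le:separate} applies.
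\end{proof}

\begin{proof}[Proof of Corollary \ref{co:list}]
In case i) the stabilizer of $X$ is a linear algebraic group of positive
dimension, so it contains $\G_a$ or $\G_m$.

In case ii) take $L=k(U)$. The points of $\A^1_L$ lie in the complement of
$X$. So $X$ is either vertical or the section at infinity.

In case iii) we have $K=k(f,t_2,\ldots,t_n)$, with $f$ vanishing on $X$. Then
$X$ is vertical for $L=k(f,t_2,\ldots,t_{n-1})$.

In case iv) the isomorphism is a Cremona transformation of degree $d>1$. A
Cremona transformation that contracts no hypersurface pulls $K_{\P^n}$ back to
$K_{\P^n}$, and therefore has degree one. So ours contracts a hypersurface,
which can only be $X$. The last assertion follows from iv), applied to the
isomorphism and to its inverse.
\end{proof}

\begin{remark}
By Proposition \ref{pr:pencil}, any two ordered $m$-tuples of distinct
rational divisors exceptional over $\P^n$ are conjugate under $\Bir(\P^n)$.
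This holds for every $m$, whatever the centres of the divisors and the way
they are nested.
\end{remark}

\section{Conic bundles}\label{sec:conic}

The translations in Proposition \ref{pr:vertical} serve only to move a centre
into general position. On a conic bundle this can be done even when there is
no section.

\begin{proposition}\label{pr:conic}
Let $Y\to B$ be a conic bundle, with $Y$ rational of dimension $n$ and $B$
normal. Let $D\subset B$ be a prime divisor. Assume that the fibre over the
generic point of $D$ is smooth and has a rational point, and let $X\subset Y$
be its closure. Then there is a birational map $Y\rat\P^n$ that sends $X$
birationally onto a cone. If $X$ is rational, the cone may be taken to be a
hyperplane.
\end{proposition}

\begin{proof}
By Propositions \ref{pr:hyp} and \ref{pr:pencil} it is enough to show that the
divisor $v$ of $X$ is exceptional in some chart of $k(Y)$. Let $R=\O_{B,D}$
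and $\kappa=k(D)$. In the smooth conic $Y_R$ blow up a $\kappa$-point of the
closed fibre, and contract the strict transform of that fibre. This elementary
transformation gives a smooth conic $C$ over $R$, on which the centre of $v$
is a closed point $P\in C_\kappa$.

By Proposition \ref{pr:hyp} there is a chart in which the divisor $C_\kappa$
is a hypersurface. Outside a finite set $\Sigma\subset C_\kappa$, the local
rings of $C$ at the closed points of $C_\kappa$ are then local rings of
$\P^n$.

The conic $C$ is the Severi--Brauer scheme of an Azumaya algebra
$\mathcal{A}$ over $R$, and $\mathcal{A}^*$ acts on $C$. Since $R$ is local,
$\mathcal{A}^*$ maps onto $(\mathcal{A}\otimes\kappa)^*$. Since $\kappa$ is
infinite, the latter group is Zariski dense in
$\mathrm{GL}_2(\overline\kappa)$. So some automorphism of $C$ moves $P$ out of
$\Sigma$. Composing with it, we get a chart in which the centre of $v$ has
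codimension two.
\end{proof}

\begin{remark}
For $n=3$ the rational point exists by Tsen's theorem. So, in a rational conic
bundle threefold, the surface over a rational curve not contained in the
discriminant is always equivalent to a plane. Mella proved this for bundles
with a section and left the general case open,
\cite[Corollary 2.9, Remark 2.10]{Me1}.
\end{remark}

\section{Irrational hypersurfaces}\label{sec:irrational}

Let $X$ be an irreducible variety of dimension $n-1$. Following \cite{MP1}, a
birational embedding is a map $\varphi:X\rat\P^n$ that is birational onto its
image. Two of them are equivalent if they differ by a Cremona transformation.
Call $\varphi$ ruled if the pair $(\P^n,\varphi(X))$ is ruled. It is natural
to ask whether the uniqueness theorem of \cite{MP1} holds for ruled
embeddings. Our arguments give this in the following case.

\begin{proposition}\label{pr:unique}
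If $X\times\P^1$ is rational, then $X$ has exactly one ruled birational
embedding in $\P^n$, up to equivalence.
\end{proposition}

\begin{proof}
The section $u=0$ of the rational field $k(X)(u)$ is a hypersurface in some
chart, by Proposition \ref{pr:hyp}. This proves existence.

Let $v$ be the divisor of a ruled embedding, so that $\kappa(v)=k(X)$. If $v$
is vertical, Propositions \ref{pr:vertical} and \ref{pr:hyp} give a chart in
which $v=\ord_Z$, with $Z$ of codimension two. Then $Z\times\A^2$ is
birational to $X\times\P^1$, and Lemma \ref{le:tube} applies. So in all cases
$v$ is a section of a ruling. This gives an isomorphism $K\cong k(X)(u)$ that
takes $v$ to the section $u=0$ and induces the identity on the residue field
$k(X)$. Comparing the isomorphisms obtained from two ruled embeddings we get
an equivalence between them.
\end{proof}

Mella proved that cones over birational varieties are Cremona equivalent, and
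he doubted the converse, \cite[Theorem 2.5, Remark 2.6]{Me1}. The converse is
indeed false. There is an irrational complex threefold $V$ such that
$V\times\P^3$ is rational, \cite{BCSS}. Let $Z=V\times\P^j$, with $j$ the
largest integer for which this product is irrational. The cone over a
hypersurface birational to $Z$ is rational. By Corollary \ref{co:list} it is
equivalent to a hyperplane.

In low dimension there is no such phenomenon, and contractible hypersurfaces
are classified by their birational type.

\begin{proposition}\label{pr:low}
Let $k$ have characteristic zero and let $n\leq4$. Two contractible
irreducible hypersurfaces of $\P^n$ are Cremona equivalent if and only if they
are birational.
\end{proposition}

\begin{proof}
By Proposition \ref{pr:hyp} their divisors are, in suitable charts, $\ord_Z$
and $\ord_{Z'}$, with $\dim Z=\dim Z'=n-2\leq2$. If the hypersurfaces are
birational, so are $Z\times\P^1$ and $Z'\times\P^1$. When $Z$ is not uniruled,
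the birational map descends to a birational map between $Z$ and $Z'$.
Otherwise $Z$ and $Z'$ are rational curves, or ruled surfaces with the same
irregularity. In all cases they are birational, and Lemma \ref{le:MP} gives
the equivalence.
\end{proof}

Genevois, Lonjou and Urech refined the Lin--Shinder invariant, \cite{LS}, by
counting the hypersurfaces contracted by a birational map and by its inverse
up to Cremona equivalence, instead of birational equivalence. They asked
whether this gives more information, \cite{GLU}. Proposition \ref{pr:low}
shows that it does not for $\Bir(\P^n)$, when $n\leq4$ and $k$ has
characteristic zero. For $n\geq5$ we do not know whether two birational
contractible irreducible hypersurfaces are always Cremona equivalent. By
Theorem \ref{th:cone} this is a question about cones.

\begin{thebibliography}{CCMRZ}

\bibitem[Ba]{Ba} J. Banecki, \emph{Uniform rationality of products with the
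plane}, arXiv:2508.07729.

\bibitem[BCSS]{BCSS} A. Beauville, J.-L. Colliot-Th\'el\`ene, J.-J. Sansuc,
P. Swinnerton-Dyer, \emph{Vari\'et\'es stablement rationnelles non
rationnelles}, Ann. of Math. 121 (1985), 283--318.

\bibitem[BB]{BB} F. Bogomolov, C. B\"ohning, \emph{On uniformly rational
varieties}, arXiv:1307.0102.

\bibitem[CC]{CC} A. Calabri, C. Ciliberto, \emph{On the Cremona
contractibility of unions of lines in the plane}, Kyoto J. Math. 57 (2017).

\bibitem[CCMRZ]{CCMRZ} C. Ciliberto, M. A. Cueto, M. Mella, K. Ranestad,
P. Zwiernik, \emph{Cremona linearizations of some classical varieties},
arXiv:1403.1814.

\bibitem[Co]{Co} J. L. Coolidge, \emph{A treatise on algebraic plane curves},
Oxford, 1931.

\bibitem[GLU]{GLU} A. Genevois, A. Lonjou, C. Urech, \emph{On a theorem by Lin
and Shinder through the lens of median geometry}, arXiv:2312.05197.

\bibitem[KM]{KM} N. Mohan Kumar, M. P. Murthy, \emph{Curves with negative
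self-intersection on rational surfaces}, J. Math. Kyoto Univ. 22 (1982/83),
767--777.

\bibitem[LS]{LS} H.-Y. Lin, E. Shinder, \emph{Motivic invariants of birational
maps}, Ann. of Math. 199 (2024).

\bibitem[Me1]{Me1} M. Mella, \emph{Equivalent birational embeddings III:
cones}, arXiv:1407.8075.

\bibitem[Me2]{Me2} M. Mella, \emph{Equivalent birational embedding IV: reduced
varieties}, Rend. Circ. Mat. Palermo (2023).

\bibitem[Me3]{Me3} M. Mella, \emph{Cremona equivalence and log Kodaira
dimension}, arXiv:2509.02277.

\bibitem[MP1]{MP1} M. Mella, E. Polastri, \emph{Equivalent birational
embeddings}, Bull. Lond. Math. Soc. 41 (2009), 89--93.

\bibitem[MP2]{MP2} M. Mella, E. Polastri, \emph{Equivalent birational
embeddings II: divisors}, Math. Z. 270 (2012), 1141--1161.

\bibitem[Ro]{Ro} M. Rosenlicht, \emph{Some basic theorems on algebraic
groups}, Amer. J. Math. 78 (1956), 401--443.

\bibitem[Wi]{Wi} J. Winkelmann, \emph{On automorphisms of complements of
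analytic subsets in $\mathbb{C}^n$}, Math. Z. 204 (1990), 117--127.

\end{thebibliography}

\end{document}
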